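\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Tr}{Tr}

\title[Confluence via quotients of stable maps]
{Confluence in quantum $K$-theory via quotients of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Math. Subj. Class.} 14N35 (Primary), 14C17, 14C40 (Secondary)}
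\thanks{{\em Key words and phrases:} quantum $K$-theory, $J$-function, inertia stack, Segre class}

\begin{document}

\begin{abstract}
Milanov and Roquefeuil proved that, on a projective manifold with nef anti-canonical bundle, the rescaled small $K$-theoretic $J$-function tends to its cohomological counterpart as $q\to1$. We give a short proof of this theorem. Dividing a stable map by an automorphism defines a morphism from the inertia stack back to the moduli space. A single dimension count along this morphism shows that no twisted sector in Kawasaki's formula contributes to the limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Foreword}

Let $X$ be a connected complex projective manifold of dimension $D$. For $0\neq d\in H_2(X;\mathbb{Z})$, write $X_{0,1,d}$ for the stack of one-pointed genus-$0$ stable maps of class $d$. It comes with an evaluation map $\ev$ to $X$, a cotangent line bundle $L$ with first Chern class $\psi$, a virtual structure sheaf $\OO^{\vir}$ (see \cite{Lee}), and a virtual fundamental class (see \cite{BF}) of dimension
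\[
v(d):=D-2+\int_d c_1(T_X).
\]
Choose a basis $p_1,\dots,p_r$ of the N\'eron--Severi group modulo torsion consisting of ample classes. Put $Q^d:=\prod_i Q_i^{\langle p_i,d\rangle}$ and $c_1(T_X)=\sum_i m_ip_i$. Homology, cohomology and the topological $K$-group $K(X)$ have complex coefficients, and we identify the homology of $X$ with its cohomology. The operator $\deg$ acts on $H^{2j}(X)$ as multiplication by $j$.

\begin{definition}
The small $K$-theoretic and cohomological $J$-functions of $X$ are
\begin{align*}
J(q,Q)&:=1-q+\sum_{d\neq0}Q^dJ_d(q),
& J_d(q)&:=\sum_{k\geq0}q^k\ev_*(\OO^{\vir}\otimes L^k),\\
J^{\rm coh}(z,Q)&:=-z+\sum_{d\neq0}Q^dJ^{\rm coh}_d(z),
& J^{\rm coh}_d(z)&:=\ev_*\Big(\frac{1}{-z-\psi}\cap[X_{0,1,d}]^{\vir}\Big).
\end{align*}
\end{definition}

Thus the Euler pairing of $J_d(q)$ with $\Phi\in K(X)$ is the correlator $\langle\Phi/(1-qL)\rangle_{0,1,d}$ of Givental and Lee \cite{Gi,Lee}. The series $J_d(q)$ is the expansion of a rational function (see \eqref{expansion} below), and we regard it as such. Our goal is a short proof of the following result of Milanov and Roquefeuil \cite{MR}.

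\begin{theorem*}[Theorem \ref{main}]
Suppose that $K_X^\vee$ is nef. Then, coefficient by coefficient in $Q$,
\[
\lim_{q\to1}\,(q-1)^{\deg-1}\ch J\big(q,(q-1)^{m_1}Q_1,\dots,(q-1)^{m_r}Q_r\big)=J^{\rm coh}(1,Q).
\]
\end{theorem*}

Limits of this kind were examined earlier by Roquefeuil \cite{Ro} for projective spaces and by Wen \cite{Wen} for the quintic. The only proof of the general statement that we know of is the one in \cite{MR}. It rests on two results of Givental and Tonita \cite{GT}. The first expresses $J$ as a value of the fake $K$-theoretic $J$-function. The second determines the point of evaluation recursively, by cutting curves into stems, legs and tails, in terms of twisted Gromov--Witten invariants of the orbifolds $X\times B\mu_m$. Milanov and Roquefeuil carry a degree estimate through this recursion, and they settle a borderline case with the string equation and a result of Jarvis and Kimura. The theory of stems is also used in Chou's related work on semi-positive varieties \cite{Ch}.

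Like these authors, we start from Kawasaki's formula, which writes $\ch J_d(q)$ as a sum over the components $Z$ of the inertia stack. The task is to discard the twisted components. Their virtual dimension can exceed $v(d)$: on a Calabi--Yau threefold $v(d)=1$, while the cyclic covers branched at the marked point have virtual dimension $2$. We therefore count dimensions elsewhere. A point of $Z$ is a stable map $C\to X$ with an automorphism $g$, and we send it to the stabilization of $C/\langle g\rangle\to X$. Its class $d'$ satisfies $v(d')\leq v(d)$ because $K_X^\vee$ is nef. Siebert's formula then shows that $[Z]^{\vir}$ is cut out by a cohomology class pulled back from the side of the quotient, where the required vanishing holds for degree reasons. This needs no classification of the components and no computation of their normal bundles. Fake invariants, twisted orbifold invariants, the recursion and the string equation all disappear from the argument.

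The quotient construction has two precedents. Givental and Tonita take the orbifold quotient of one part of the curve, the stem, whereas we take the coarse quotient of the whole curve. Moreover, controlling multiple covers by the curves that they cover is the classical use of semi-positivity in symplectic topology (see \cite{RT}). The embedding into stable maps to $\PP^N$ that we use appears in both \cite{Si} and \cite{To}.

\subsection{Plan of the paper}

Section \ref{sec:virtual} states the formulas of Kawasaki and Siebert. Both are general facts about perfect obstruction theories. Section \ref{sec:confluence} contains the proof: we construct the quotient morphism in Proposition \ref{prop:quotient}, count dimensions in Lemma \ref{lem:vanishing}, and take the limit. The separate result of \cite{MR} on $q$-oscillatory integrals is not discussed here.

\section{Two formulas for virtual classes}\label{sec:virtual}

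In this section $Y$ is a closed substack of a smooth proper Deligne--Mumford quotient stack with projective coarse moduli space. We assume that $Y$ has a perfect obstruction theory given by a two-term complex of vector bundles, and we denote its virtual tangent bundle by $T_Y^{\vir}$. The (co)homology of a Deligne--Mumford stack is that of its coarse moduli space. In particular, it vanishes in degrees above twice the dimension.

\subsection{The virtual Kawasaki--Riemann--Roch formula}

The inertia stack $IY$ parametrizes pairs $(y,g)$ with $g\in\operatorname{Aut}(y)$. We call its connected components {\em sectors}. The pairs with $g=1$ form an open and closed copy of $Y$, and the sectors outside this copy are called {\em twisted}. We omit pullbacks along $IY\to Y$ from the notation.

On a sector $Z$, a vector bundle $F$ on $Y$ splits into eigenbundles $F_\lambda$ of $g$. Put $F^{\inv}:=F_1$ and $\Tr F:=\sum_\lambda\lambda F_\lambda$. The invariant part of the obstruction theory of $Y$ is a perfect obstruction theory on $Z$, so that $T_Z^{\vir}=(T_Y^{\vir})^{\inv}$. The remaining part of $T_Y^{\vir}$ is denoted by $N_Z^{\vir}$.

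\begin{theorem}[\cite{To,RS,KS}]\label{thm:KRR}
Let $\varphi:Y\to X$ be a morphism to a projective manifold and let $F$ be a vector bundle on $Y$. Then
\[
\ch\big(\varphi_*(\OO^{\vir}\otimes F)\big)\td(T_X)=
\sum_{Z\subset IY}\varphi_*\left(
\frac{\ch(\Tr F)\,\td(T_Z^{\vir})}{\ch\big(\Tr\Lambda_{-1}(N_Z^{\vir})^\vee\big)}\cap[Z]^{\vir}\right),
\]
where the sum is over the sectors.
\end{theorem}

When the target is a point, this is Tonita's virtual version \cite{To} of Kawasaki's theorem \cite{Ka}. For a general target, \cite[Corollary 1.4]{RS} computes the image of $\OO^{\vir}$ under the Riemann--Roch map to the Chow group of $IY$, and this map commutes with proper pushforward by \cite[Theorem 1.2]{KS}.

\subsection{Siebert's formula}

For a closed substack $A\subset S$ with ideal $\mathcal{I}$ and normal cone $C_{A/S}$, put
\[
\overline{C}_{A/S}:=\PP(C_{A/S}\oplus1)=\operatorname{Proj}_A\Big(\bigoplus_{i\geq0}\mathcal{I}^i/\mathcal{I}^{i+1}\Big)[t].
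\]
This is the exceptional divisor of the blow-up of $S\times\mathbb{A}^1$ along $A\times0$, so its dimension is at most $\dim S$. Let $p$ be its projection to $A$ and let $h:=c_1(\OO(1))$. We omit pullbacks along $p$ from the notation.

\begin{theorem}[{\cite[Theorem 4.6]{Si}}]\label{thm:Siebert}
Suppose that $Y$ is closed in a smooth connected Deligne--Mumford stack $W$, and that $E:=T_W|_Y-T_Y^{\vir}\in K^0(Y)$ has rank $a$. Then
\[
[Y]^{\vir}=p_*\Big(\sum_{i=0}^a c_{a-i}(E)\,h^i\cap[\overline{C}_{Y/W}]\Big).
\]
\end{theorem}

Siebert works with schemes and points out that the result extends to Deligne--Mumford stacks. Let us recall the argument, which is the same in both cases. If $E_0\to E_1$ is the dual of the obstruction theory, then $[Y]^{\vir}$ is the intersection of the zero section of $E_1$ with the cone $C=(C_{Y/W}\oplus E_0)/T_W|_Y$. By \cite[\S4.1]{Fu}, this intersection is the part of dimension $\dim W-a$ of
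\[
c(E_1)\cap s(C)=c(E)\cap s(C_{Y/W})=c(E)\cap p_*\Big(\sum_{i\geq0}h^i\cap[\overline{C}_{Y/W}]\Big).
\]

\section{Confluence of the small $K$-theoretic $J$-function}\label{sec:confluence}

\subsection{A smooth ambient stack}

Fix an embedding $X\subset\PP^N$ with normal bundle $\mathcal{N}$. Let $P$ be the stack of all non-constant one-pointed genus-$0$ stable maps to $\PP^N$. Its connected components are smooth proper Deligne--Mumford quotient stacks with projective coarse moduli spaces, and the maps with reducible domain form a divisor (see \cite{BM,FP}). Each sector $W$ of $IP$ is smooth and proper, with $T_W=T_P^{\inv}$.

The maps that factor through $X$ form the closed substack
\[
M:=\coprod_{d\neq0}X_{0,1,d}\subset P.
\]
Hence Section \ref{sec:virtual} applies to each $X_{0,1,d}$ and to each of its sectors. Let $\pi$ be the universal curve over $M$ and let $f$ be the universal map. As a quotient of $T_{\PP^N}|_X$, the bundle $\mathcal{N}$ is globally generated, so its pullback to a genus-$0$ curve has no $H^1$. Therefore $V:=\pi_*f^*\mathcal{N}$ is a vector bundle on $M$, and its formation commutes with base change. Deformations and automorphisms of the pointed curve contribute equally to $T_P$ and $T_M^{\vir}$, so in $K^0(M)$ we have
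\begin{equation}\label{V}
T_P|_M-T_M^{\vir}=R\pi_*f^*T_{\PP^N}-R\pi_*f^*T_X=V.
\end{equation}

\subsection{Quotients of stable maps}

On every sector of $IP$ or $IM$, the automorphism $g$ acts on $L$ by a constant root of unity, which we denote by $\zeta$.

\begin{proposition}\label{prop:quotient}
There is a morphism $\rho:IP\to P$ with $\ev\circ\rho=\ev$ and with the following properties.
\begin{itemize}
\item[(a)] The closed substacks $\rho^{-1}(M)$ and $IM$ of $IP$ are equal, and $\rho^*V\cong V^{\inv}$ on $IM$.
\item[(b)] If $\rho$ sends a point of $IX_{0,1,d}$ into $X_{0,1,d'}$, then $d-d'$ is a non-negative combination of classes of rational curves.
\item[(c)] If $W\subset IP$ is a twisted sector with $\zeta=1$, then $\rho^*L\cong L$ on $W$, and every map in $\rho(W)$ has reducible domain.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(\pi:C\to B,x,f,g)$ be a family in $IP$ over a connected base, and let $G$ be the finite cyclic group generated by $g$. In characteristic $0$ invariants are a direct summand, so $C/G$ is flat over $B$ and its formation commutes with base change. On a fibre, the image of a smooth point is smooth. The image of a node is a smooth point if its stabilizer exchanges the two branches, and a node otherwise. The fibres of $C/G$ are connected of genus $0$, because $H^i(\OO_{C_b/G})=H^i(\OO_{C_b})^G$. Thus $x$ and $f$ descend to a non-constant prestable map with domain $C/G$.

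We define $\rho(C,x,f,g)$ to be its stabilization $(\pi':C'\to B,x',f')$. Recall that stabilization commutes with base change, and that the contraction pushes the structure sheaf forward to the structure sheaf (see \cite[\S3]{BM}). Hence $\rho$ is a morphism of stacks, and the $G$-invariant surjection $u:C\to C/G\to C'$ satisfies
\[
f=f'\circ u,\qquad x'=u\circ x,\qquad (u_*\OO_C)^G=\OO_{C'}.
\]
The first two identities give $\ev\circ\rho=\ev$.

(a) Since $\OO_{C'}\to u_*\OO_C$ is injective, the equations of $X$ pull back to zero under $f$ if and only if they do under $f'$. This holds over any base, so $\rho^{-1}(M)=IM$. For a family in $IM$, the projection formula gives
\[
(\pi_*f^*\mathcal{N})^G=\pi'_*\big(f'^*\mathcal{N}\otimes(u_*\OO_C)^G\big)=\pi'_*f'^*\mathcal{N}.
\]

(b) Let $B$ be a point. Since $u$ is surjective, the cycle $u_*[C]-[C']$ is effective, and $f'_*$ sends it to $d-d'$.

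(c) Consider a point of $W$, and let $C_0$ be the irreducible component of $C$ containing $x$. On $C_0$ the automorphism $g$ has finite order and fixes $x$ with derivative $1$, so it is the identity. Let $C_1,\dots,C_l$ be the connected components of the closure of $C\setminus C_0$. We have $l\geq1$ because $g\neq1$. Each $C_i$ with $i\geq 1$ meets $C_0$ in one point, and so it is preserved by $g$. It also contains an irreducible component with only one special point, so by stability $f$ is not constant on it.

Consequently, $C/G$ consists of $C_0$ with the curves $C_i/G$ attached at the same $l$ points, and stabilization contracts no $C_i/G$ entirely. The component $C_0$ keeps all its special points, so it is not contracted either. Thus $C'$ is reducible and $u$ is an isomorphism near $x$. The map $\rho^*L\to L$ given by the codifferential of $u$ is therefore an isomorphism at every point of $W$.
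\end{proof}

\subsection{The limit $q\to1$}

\begin{theorem}[\cite{MR}]\label{main}
Let $X$ be a projective manifold with $K_X^\vee$ nef. Then, coefficient by coefficient in $Q$,
\[
\lim_{q\to1}\,(q-1)^{\deg-1}\ch J\big(q,(q-1)^{m_1}Q_1,\dots,(q-1)^{m_r}Q_r\big)=J^{\rm coh}(1,Q).
\]
\end{theorem}

The hypothesis on $K_X^\vee$ enters through the following lemma.

\begin{lemma}\label{lem:vanishing}
Suppose that $K_X^\vee$ is nef. Let $Z$ be a twisted sector of $IX_{0,1,d}$, let $\gamma\in H^{2j}(X)$, and let $k\geq0$. Then $\ev^*(\gamma)\,\psi^k\cap[Z]^{\vir}=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $k=0$ and $j>v(d)$;
\item[(ii)] $\zeta=1$ and $j+k\geq v(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be the sector of $IP$ containing $Z$. Its image $S:=\rho(W)$ is closed in a connected component $P'$ of $P$. We give $S$ the reduced structure and, since $W$ is smooth, regard $\rho$ as a morphism $W\to S$. Let $d'$ be the class for which $\rho(Z)\subset X_{0,1,d'}$, and put $A:=S\cap X_{0,1,d'}$.

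By Proposition \ref{prop:quotient}(a), $Z$ is a connected component of $\rho^{-1}(A)$. Near $Z$, the ideal of $Z$ in $W$ is therefore generated by the ideal of $A$ in $S$. The resulting surjection of graded algebras defines a morphism
\[
\overline{\rho}:\overline{C}_{Z/W}\to\overline{C}_{A/S}
\]
over $\rho$, with $\overline{\rho}^*h=h$. Furthermore, \eqref{V} and Proposition \ref{prop:quotient}(a) give
\[
T_W|_Z-T_Z^{\vir}=V^{\inv}=\rho^*V,
\]
and by \eqref{V} the rank of $V$ on $A$ is $a:=\dim P'-v(d')$.

In both cases, the class $\ev^*(\gamma)\psi^k$ on $Z$ is the pullback of the class with the same name on $A$. This follows from $\ev\circ\rho=\ev$ and, in case (ii), from Proposition \ref{prop:quotient}(c). Theorem \ref{thm:Siebert} for $Z\subset W$ and the projection formula now yield
\[
\ev^*(\gamma)\,\psi^k\cap[Z]^{\vir}=p_*\big(\overline{\rho}^*\beta\cap[\overline{C}_{Z/W}]\big),
\]
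where
\[
\beta:=\ev^*(\gamma)\,\psi^k\sum_{i=0}^ac_{a-i}(V)\,h^i\ \in\ H^{2(j+k+a)}(\overline{C}_{A/S}).
\]
Since $\dim\overline{C}_{A/S}\leq\dim S$, the class $\beta$ vanishes as soon as $j+k+a>\dim S$, that is, as soon as
\begin{equation}\label{inequality}
j+k>v(d')-\operatorname{codim}(S,P').
\end{equation}
As $K_X^\vee$ is nef, Proposition \ref{prop:quotient}(b) gives $v(d')\leq v(d)$. This proves \eqref{inequality} in case (i). In case (ii) we also have $\operatorname{codim}(S,P')\geq1$ by Proposition \ref{prop:quotient}(c), so \eqref{inequality} holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The term $1-q$ contributes $-1$, as required. Only finitely many $d$ contribute to a given monomial in $Q$, so we may treat one $d\neq0$ at a time. Fix $\gamma\in H^{2j}(X)$ and put $n:=v(d)-j$. Pairing with $\gamma$ selects the component in $H^{2(D-j)}(X)$. The rescaling multiplies this component of $\ch J_d(q)$ by $q-1$ to the power $D-j-1+\int_dc_1(T_X)=n+1$. By Poincar\'e duality and the definition of $J^{\rm coh}_d(1)$, we have to prove that
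\begin{equation}\label{goal}
\lim_{q\to1}\,(q-1)^{n+1}\int_X\gamma\,\ch J_d(q)=(-1)^{n+1}\int_{[X_{0,1,d}]^{\vir}}\ev^*(\gamma)\,\psi^n,
\end{equation}
where the right-hand side means $0$ if $n<0$.

Apply Theorem \ref{thm:KRR} to $\ev:X_{0,1,d}\to X$ and to the powers of $L$. Since $\ch(\Tr L)=\zeta e^\psi$, we obtain
\begin{equation}\label{expansion}
\int_X\gamma\,\ch J_d(q)=\sum_Z\int_{[Z]^{\vir}}\frac{\ev^*(\gamma)\,\Theta_Z}{1-q\zeta e^\psi}
=\sum_Z\sum_{k\geq0}\frac{(q\zeta)^k}{(1-q\zeta)^{k+1}}\,b_{Z,k},
\end{equation}
where $\zeta$ depends on the sector $Z$, the sums are finite, and
\[
b_{Z,k}:=\int_{[Z]^{\vir}}\ev^*(\gamma)\,(e^\psi-1)^k\,\Theta_Z.
\]
The classes $\Theta_Z\in H^*(Z)$ do not depend on $q$. On the untwisted sectors, $\Theta_Z$ equals $\td(T_M^{\vir})/\ev^*\td(T_X)$, whose constant term is $1$. We multiply \eqref{expansion} by $(q-1)^{n+1}$ and consider the three kinds of sectors.

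{\em Case 1: $\zeta\neq1$.} The contribution of $Z$ to \eqref{expansion} is regular at $q=1$. If $n\geq0$, the factor $(q-1)^{n+1}$ sends it to $0$. If $n<0$, it vanishes identically by Lemma \ref{lem:vanishing}(i).

{\em Case 2: $Z$ is twisted and $\zeta=1$.} Since $(e^\psi-1)^k$ is a multiple of $\psi^k$, Lemma \ref{lem:vanishing}(ii) gives $b_{Z,k}=0$ for $k\geq n$. A term with $k<n$ becomes $O((q-1)^{n-k})$, so it tends to $0$.

{\em Case 3: $Z$ is untwisted.} Here $\zeta=1$ and $[Z]^{\vir}$ has dimension $v(d)=j+n$. Hence $b_{Z,k}=0$ for $k>n$, and the terms with $k<n$ tend to $0$ as before. If $n\geq0$, the term $k=n$ remains, and its limit is
\[
(-1)^{n+1}b_{Z,n}=(-1)^{n+1}\int_{[Z]^{\vir}}\ev^*(\gamma)\,\psi^n.
\]
The untwisted sectors are the connected components of $X_{0,1,d}$, so summing over them gives \eqref{goal}.
\end{proof}

\begin{remark}
Nefness was used only for the inequality $v(d')\leq v(d)$. By Proposition \ref{prop:quotient}(b), it is enough that $K_X^\vee$ has non-negative degree on rational curves. The assumption $H^{\rm odd}(X)=0$, made in \cite{MR} for simplicity, is not needed.
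\end{remark}

\end{document}
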